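\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\eop{\hspace*{\fill}$\blacksquare$}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mQ}{\mathcal{Q}}
\newcommand{\mW}{\mathcal{W}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PG}{\mathbf{PG}}
\newcommand{\F}{\mathbb{F}}

\title[Regular spans in quadrangles]{Regular spans in generalized quadrangles. Subtended ovoids and symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a finite generalized quadrangle of order $s$ is symplectic as soon as the points of a single hyperbolic line are regular. More than $\sqrt{s}+1$ regular points on the hyperbolic line already suffice, and three suffice when $s$ is a prime. For arbitrary order $(s,t)$, we show that a regulus of regular lines forces $s$ to be a prime power and $t$ to be $s$ or $s^2$, and that the regulus lies in parabolic subquadrangles which cover the point set. This removes the assumption on automorphisms from the theorems of Kantor and K. Thas on span-symmetric quadrangles. The required groups are constructed from the ovoids which are subtended in a grid.
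\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\footnotesize\tableofcontents}

\section{Introduction}

\subsection{Spans of regular points}

In \cite{Benson}, Benson showed that a finite thick generalized quadrangle of order $s$ in which every point is regular is the symplectic quadrangle $\mW(s)$; see also \cite[5.2.1]{PT}. By \cite[1.3.6]{PT}, it is enough that the $s^2+s$ points of one set $x^\perp\setminus\{x\}$ are regular. The $s+1$ points of a line are not enough, as is shown by the duals of the quadrangles $T_2(\mO)$ with $\mO$ an oval which is not a conic.

The other natural set of $s+1$ points is a hyperbolic line, or span, and this leads to the following question.
\begin{quote}
Is $\mW(s)$ the only quadrangle of order $s$ which has a span of regular points?
\end{quote}
Such quadrangles are the subject of the paper \cite{DBP} of De Bruyn and Payne. To our knowledge, the question has remained open.

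The answer is known if the points of the span are centers of symmetry. A quadrangle is \emph{span-symmetric} if it has two disjoint axes of symmetry. All lines in the span of these two lines are then axes of symmetry, and hence regular. The following theorem settled a twenty-year-old conjecture.

\begin{theorem}[Kantor \cite{Kantor}; K. Thas \cite{KT1} for $t=s$]
\label{known}
A span-symmetric generalized quadrangle of order $(s,t)$, with $s,t>1$ and $t\ne s^2$, is isomorphic to $\mQ(4,s)$.
\end{theorem}

Both proofs start from the group generated by the symmetries. Regularity is a condition on incidence only, and comes with no such group. Our first result answers the question without assuming the existence of any automorphism.

\begin{theorem}
\label{main}
A generalized quadrangle of finite order $s>1$ is isomorphic to $\mW(s)$ if and only if it has a hyperbolic line all of whose points are regular.
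\end{theorem}

A small part of the hyperbolic line already suffices.

\begin{theorem}
\label{few}
Let $\mS$ be a generalized quadrangle of finite order $s>1$, and suppose that some hyperbolic line contains exactly $q+1\geq3$ regular points. Then the symmetries about these points generate a group isomorphic to $\SL_2(q)$. Moreover, the prime power $q$ divides $s$, and $q-1$ divides $s-1$. If $q>\sqrt{s}$, or if $s$ is a prime, then $\mS\cong\mW(s)$.
\end{theorem}

\subsection{Arbitrary orders}

We obtain Theorem \ref{main} as the dual of the case $t=s$ of a result which holds for all orders.

\begin{theorem}
\label{general}
Let $\mS$ be a finite thick generalized quadrangle of order $(s,t)$ with a grid $\mG$, one regulus of which consists of regular lines. Then $s$ is a prime power, and one of the following holds:
\begin{itemize}
\item[{\rm(i)}] $t=s$ and $\mS\cong\mQ(4,s)$;
\item[{\rm(ii)}] $t=s^2$, and the points of $\mS$ are covered by $s+1$ subquadrangles isomorphic to $\mQ(4,s)$, any two of which meet precisely in $\mG$.
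\end{itemize}
\end{theorem}

For span-symmetric quadrangles, this is Theorem \ref{known} together with results of \cite{KT2}. Case (ii) has nonclassical examples. In a Kantor-Knuth quadrangle, every line meeting the special line $[\infty]$ is an axis of symmetry \cite[\S4.1]{TT}, so every grid through $[\infty]$ satisfies the hypothesis.

The method comes from the proof of the higher decomposition law of J. A. Thas and K. Thas \cite[Theorem 6.1]{TT}. There, a map which is given on subtended ovoids is lifted to the points that subtend them. The lift is determined along lines, and grids spanned by regular lines show that it preserves collinearity. We apply this idea to the ovoids subtended in $\mG$ itself, with the difference that no automorphism is given. We prescribe the displacement of one point of each subtended ovoid, and lift this rule along lines. Three regular lines of $\mG$ turn out to make the lift consistent. Once a group has been produced in this way, we follow the strategy of \cite{Kantor,KT1}.

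\subsection{Organization}

Section \ref{basic} fixes the terminology. Section \ref{moufang} recalls two results from group theory and deduces a recognition lemma for $\SL_2(q)$. The lifts are constructed in section \ref{shifts}. Theorems \ref{general} and \ref{main} are proved in section \ref{decomp}, and Theorem \ref{few} in section \ref{orders}. In the last section we give a criterion for the regular lines in case (ii) to be axes of symmetry.

\section{Basic geometric notions}
\label{basic}

Our reference is \cite{PT}. Lines are identified with their point sets, and groups act on the left.

\subsection{Quadrangles}

A \emph{generalized quadrangle} (GQ) of order $(s,t)$ has $s+1$ points on each line and $t+1$ lines through each point. Two points lie on at most one line, and a point off a line $L$ is collinear with exactly one point of $L$. If $s=t$, the GQ has \emph{order $s$}. Except for grids, all GQs in this paper are finite and thick, that is, $1<s,t<\infty$.

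There are $(s+1)(st+1)$ points and $(t+1)(st+1)$ lines. A GQ has no triangles, so three pairwise concurrent lines have a common point. If $L$ and $M$ are disjoint lines, collinearity defines a bijection from $L$ to $M$, the \emph{projection}.

\subsection{Regularity}

For disjoint lines $L$ and $M$, let $\{L,M\}^\perp$ be the set of the $s+1$ lines meeting both. The \emph{span} $\{L,M\}^{\perp\perp}$ is the set of lines which meet all lines of $\{L,M\}^\perp$. The pair $\{L,M\}$ is \emph{regular} if its span has $s+1$ lines. In that case the two sets cover the same $(s+1)^2$ points. They are the two \emph{reguli} of a \emph{grid}, which we denote by $[L,M]$. A line $L$ is \emph{regular} if $\{L,M\}$ is regular for every $M$ disjoint from $L$.

Regular points are defined dually, and the span of two noncollinear points is called a \emph{hyperbolic line}. It is spanned by any two of its points. So in the dual GQ, a hyperbolic line which contains a regular point becomes a regulus of a grid.

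The parabolic quadrangle $\mQ(4,s)$ is the dual of $\mW(s)$, and all its lines are regular \cite[3.2.1 and 3.3.1]{PT}.

\subsection{Subquadrangles}
\label{sub}

If a GQ of order $(s,t)$ has a proper subquadrangle of order $s$, then $t=s^2$ \cite[2.2.2]{PT}.

\subsection{Symmetries}

A \emph{symmetry about} a line $L$ is an automorphism which fixes $L$ and every line meeting $L$. A nontrivial symmetry about $L$ fixes no point off $L$ \cite[\S8.1]{PT}. Hence there are at most $s$ symmetries about $L$, and $L$ is an \emph{axis of symmetry} if there are exactly $s$. The dual notion is that of a \emph{center of symmetry}.

\section{Synopsis of special Moufang sets}
\label{moufang}

A \emph{Moufang set} is a set $X$, $|X|\geq3$, with permutation groups $U_x$, $x\in X$, such that $U_x$ fixes $x$, acts sharply transitively on $X\setminus\{x\}$, and permutes the groups $U_y$ by conjugation. Fix two points $0,\infty\in X$. The Moufang set is \emph{special} if, for all nontrivial $a\in U_\infty$ and $v\in U_0$,
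\begin{equation}
\label{special}
v(\infty)=a^{-1}(0)\quad\Longrightarrow\quad v^{-1}(\infty)=a(0).
\end{equation}
In the notation of \cite{course}, this is the usual condition $(-a)\tau=-(a\tau)$.

\begin{theorem}[De Medts and Segev \cite{DMS}; Segev \cite{Segev}]
\label{DMSthm}
Let $X$ be a finite special Moufang set, with $|X|=q+1$. Then $q$ is a prime power, and $X$ can be identified with $\PG(1,q)$ in such a way that the $U_x$ are the groups induced by the $q+1$ maximal unipotent subgroups of $\SL_2(q)$.
\end{theorem}

\begin{theorem}[Steinberg {\cite[\S6, Theorem 9]{Steinberg}}]
\label{St}
The group $\SL_2(q)$ is presented by the generators
$x_+(a)=\left(\begin{smallmatrix}1&a\\0&1\end{smallmatrix}\right)$ and
$x_-(a)=\left(\begin{smallmatrix}1&0\\a&1\end{smallmatrix}\right)$, $a\in\F_q$, and the relations
\[
x_\pm(a)x_\pm(b)=x_\pm(a+b),\qquad w_\pm(a)x_\pm(b)w_\pm(a)^{-1}=x_\mp(-a^{-2}b)\quad(a\ne0),
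\]
where $w_\pm(a)=x_\pm(a)x_\mp(-a^{-1})x_\pm(a)$.
\end{theorem}

The next lemma is a variant of the group-theoretic step in \cite{Kantor,KT1}. It is important for us that it makes no assumption on the order of the group.

\begin{lemma}
\label{group}
Let a finite group $K$ act, not necessarily faithfully, on a set $X$ with $|X|=q+1\geq3$. Suppose that $K$ is generated by subgroups $U_x$, $x\in X$, such that
\begin{itemize}
\item[{\rm(a)}] $U_x$ has order $q$, fixes $x$ and is transitive on $X\setminus\{x\}$;
\item[{\rm(b)}] $gU_xg^{-1}=U_{g(x)}$ for all $g\in K$ and $x\in X$;
\item[{\rm(c)}] $U_xU_y\cap U_z=\{1\}$ for all distinct $x,y,z\in X$.
\end{itemize}
Then $q$ is a prime power and $K\cong\SL_2(q)$. Under this isomorphism $X$ becomes $\PG(1,q)$, and the $U_x$ become the maximal unipotent subgroups.
\end{lemma}

{\em Proof}.\quad
By (a) and (b), the $U_x$ act faithfully on $X$, meet pairwise trivially, and define a Moufang set. We show that it is special, by a standard computation with $\mu$-maps (compare \cite{course}).

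Let $1\ne a\in U_\infty$, and let $v,w\in U_0$ be given by $v(\infty)=a^{-1}(0)$ and $w(a(0))=\infty$. The element $\mu=wav$ interchanges $0$ and $\infty$. So $u_1=\mu v\mu^{-1}$ and $u_2=\mu^{-1}w\mu$ lie in $U_\infty$, and
\[
u_1wa=\mu=avu_2 .
\]
With $b=a^{-1}u_1$ and $b'=u_2a^{-1}$, both in $U_\infty$, this reads $bw=vb'$. Hence
\[
b=(vb'v^{-1})(vw^{-1})\in U_{v(\infty)}U_0\cap U_\infty .
\]
The points $v(\infty),0,\infty$ are distinct, so $b=1$ by (c). Then $vw^{-1}\in U_{v(\infty)}\cap U_0$, so $v=w$. This is (\ref{special}).

Identify $X$ with $\PG(1,q)$ by Theorem \ref{DMSthm}, and take for $\infty$ and $0$ the points fixed by the matrices $x_+(a)$ and $x_-(a)$, respectively. Each of these matrices acts on $X$ as a unique element of $U_\infty$ or $U_0$. These elements of $K$ satisfy the relations of Theorem \ref{St}. Indeed, by (b) the two sides of a relation lie in the same group $U_\infty$ or $U_0$, and they act in the same way on $X$.

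As $K=\langle U_\infty,U_0\rangle$, we obtain an epimorphism $\SL_2(q)\to K$. It respects the actions on $X$, so its kernel is contained in $\{\pm1\}$, and it maps the maximal unipotent subgroups onto the $U_x$. If $q$ is odd, then
\[
x_+(2)x_-(-2)=-\begin{pmatrix}3&-2\\2&-1\end{pmatrix},
\]
and the last matrix is a nontrivial unipotent element fixing the vector $(1,1)^T$. So by (c), $-1$ is not in the kernel. \eop

\section{Ovoids subtended in a grid}
\label{shifts}

From now on, $\mS$ is a GQ of order $(s,t)$ and $\mG$ is a grid of $\mS$. We call the lines of one regulus $R$ of $\mG$ \emph{rows}, and those of the other regulus $C$ \emph{columns}. The common point of the row $r$ and the column $c$ is written $(r,c)$. Let $\Omega$ be the set of points outside $\mG$.

\subsection{Tangents}

A point $x\in\Omega$ is collinear with one point of each row and one point of each column. These $s+1$ points form the ovoid $\mO_x$ of $\mG$ \emph{subtended} by $x$. We record it as a bijection
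\[
\pi_x:C\to R,\qquad \pi_x(c)=r\iff(r,c)\in\mO_x .
\]

Since there are no triangles, a line which is neither a row nor a column has at most one point in $\mG$. If it has one, say $(r,c)$, we call it a \emph{tangent} with \emph{foot} $(r,c)$. We also call it an \emph{$r$-tangent} and a \emph{$c$-tangent}. For a tangent $M$ we put $M^\circ=M\cap\Omega$. Each point of $\Omega$ lies on exactly one $r$-tangent for each row $r$, and on exactly one $c$-tangent for each column $c$.

Projecting a tangent onto a column gives the following.

\begin{observation}
\label{proj}
Let $M$ be a tangent with foot $(r,c_0)$, and let $c\ne c_0$ be a column. Then $x\mapsto\pi_x(c)$ is a bijection from $M^\circ$ onto $R\setminus\{r\}$. \eop
\end{observation}

\begin{lemma}
\label{grid}
Let $r$ be a regular row, and let $N$ be a $c$-tangent whose foot is not on $r$. One regulus of the grid $[r,N]$ consists of $c$ and $s$ $r$-tangents. The other consists of $r$ and $s$ $c$-tangents, one with foot $(j,c)$ for each row $j\ne r$.

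Each of these $r$-tangents meets each of these $c$-tangents in a point of $\Omega$. Any $r$-tangent or $c$-tangent which contains a point of $[r,N]\cap\Omega$ is a line of $[r,N]$.
\end{lemma}

{\em Proof}.\quad
The lines $r$ and $N$ are disjoint, and $c\in\{r,N\}^\perp$. Every other line of $\{r,N\}^\perp$ joins a point of $r$ to a point of $N^\circ$, so it is an $r$-tangent. The $s$ lines of $\{r,N\}^{\perp\perp}\setminus\{r\}$ meet $c$ in its $s$ points off $r$. They meet the $r$-tangents just found in points off $r$, hence in points of $\Omega$. So they are $c$-tangents. Finally, the two lines of the grid through one of its points in $\Omega$ are the unique $r$-tangent and the unique $c$-tangent through that point. \eop

\subsection{Shifts}

Let $r,r',r''$ be regular rows with $r\notin\{r',r''\}$. We define a map $\sigma=\sigma(r;r',r'')$ of $\Omega$ to itself, which we call a \emph{shift}. Given $x\in\Omega$, let $(r',c)$ be the point of $\mO_x$ on the row $r'$. Then $\sigma(x)$ is the point of the $r$-tangent through $x$ whose subtended ovoid contains $(r'',c)$.

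By Observation \ref{proj}, this point exists, is unique and lies in $\Omega$. The map $\sigma$ is a permutation of $\Omega$, with inverse $\sigma(r;r'',r')$, and it fixes $M^\circ$ for every $r$-tangent $M$.

\begin{proposition}
\label{shift}
For every column $c$ and every $c$-tangent $N$, there is a $c$-tangent $\sigma(N)$ with $\sigma(N^\circ)=\sigma(N)^\circ$. If $N$ is an $r'$-tangent, then $\sigma(N)$ is an $r''$-tangent.
\end{proposition}

{\em Proof}.\quad
Let $(j,c)$ be the foot of $N$. If $j=r$, then $\sigma(N)=N$. So assume that $j\ne r$.

Suppose first that $j=r'$. Let $N'$ be the tangent of $[r,N]$ with foot $(r'',c)$. For $x\in N^\circ$, the $r$-tangent through $x$ meets $N'$ in a point of $\Omega$. This point is collinear with $(r'',c)$, so it is $\sigma(x)$. Hence $\sigma(N)=N'$, which also proves the last assertion.

Now let $j\notin\{r,r'\}$. Fix $x\in N^\circ$, and let $N^*$ be the $c$-tangent through $\sigma(x)$. Let $y\in N^\circ$. It suffices to show that $\sigma(y)\in N^*$. We use three grids, and apply Lemma \ref{grid} to each of them.

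\smallskip
\emph{The grid $[r,N]$.} It contains the $r$-tangent through $x$, hence $\sigma(x)$, hence $N^*$. It also contains the $r$-tangent $M_y$ through $y$. So $N^*$ and $M_y$ are distinct and concurrent.

\smallskip
\emph{The grid $[r',N]$.} It contains the $r'$-tangents $P_x$ and $P_y$ through $x$ and $y$. It also contains a tangent $M$ with foot $(r,c)$, and $M^\circ$ meets both $P_x$ and $P_y$. As $M$ is an $r$-tangent, $\sigma$ fixes $M^\circ$. By the first case, $\sigma(P_x)$ and $\sigma(P_y)$ are $r''$-tangents, and they too meet $M^\circ$.

\smallskip
\emph{The grid $[r'',M]$.} It contains $\sigma(P_x)$ and $\sigma(P_y)$. Since $\sigma(x)\in\sigma(P_x)$, it also contains the $c$-tangent $N^*$. So $N^*$ and $\sigma(P_y)$ are distinct and concurrent.

\smallskip
The lines $M_y$ and $\sigma(P_y)$ are distinct, because $r\ne r''$, and they meet in $\sigma(y)$. The line $N^*$ meets both. As there are no triangles, $\sigma(y)\in N^*$. \eop

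\section{Decomposition into parabolic subquadrangles}
\label{decomp}

In this section \emph{all rows are regular}. Call two points of $\Omega$ adjacent if they lie on a common tangent, and let $\Delta$ be a connected component of the resulting graph. A tangent $M$ \emph{belongs to $\Delta$} if $M^\circ\subseteq\Delta$.

Let $K=K(\Delta)$ be the group of all permutations of $\Delta$ which, for every column $c$, permute the sets $M^\circ$ with $M$ a $c$-tangent belonging to $\Delta$. Shifts move points along tangents, so they stabilize $\Delta$. By Proposition \ref{shift}, their restrictions to $\Delta$ lie in $K$.

\subsection{The action on subtended ovoids}

\begin{lemma}
\label{bar}
For each $g\in K$ there is a permutation $\overline{g}$ of $R$ such that
\begin{equation}
\label{equi}
\pi_{g(x)}=\overline{g}\circ\pi_x\qquad\text{for all }x\in\Delta .
\end{equation}
The map $g\mapsto\overline{g}$ is a homomorphism, and $g$ maps $r$-tangents to $\overline{g}(r)$-tangents. No nontrivial element of $K$ fixes a point of $\Delta$.
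\end{lemma}

{\em Proof}.\quad
Put $\overline{g}_x=\pi_{g(x)}\circ\pi_x^{-1}$. If $A$ is the $r$-tangent through $x$, then $g(A)$ passes through $g(x)$ and meets the same column as $A$. So $g(A)$ is a $\overline{g}_x(r)$-tangent. By connectedness, (\ref{equi}) follows once we show that $\overline{g}_x=\overline{g}_y$ for distinct points $x,y\in\Delta$ on a common tangent $N$.

Let $(j,c)$ be the foot of $N$. Both permutations map $j$ to the row met by $g(N)$. Let $r\ne j$, let $A$ and $B$ be the $r$-tangents through $x$ and $y$, and put $r^*=\overline{g}_x(r)$. In the grid $[r,N]$, choose a $c$-tangent $N_1\ne N$. It meets $A^\circ$ and $B^\circ$.

The $r^*$-tangent through $g(x)$ is $g(A)$, which differs from $g(N)$. So Lemma \ref{grid} applies to $[r^*,g(N)]$. This grid contains $g(A)$, and therefore also the $c$-tangent $g(N_1)\ne g(N)$. Hence the $r^*$-tangent through $g(y)$ meets $g(N_1)$. The line $g(B)$ also passes through $g(y)$ and meets $g(N_1)$. Since $g(y)\notin g(N_1)$, these two lines coincide. So $\overline{g}_y(r)=r^*$.

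This proves (\ref{equi}), and the second sentence follows. If $g(x)=x$, then $\overline{g}=1$ and $g$ fixes every tangent through $x$. By (\ref{equi}) and Observation \ref{proj}, it fixes all points of $\Delta$ on these tangents. By connectedness, $g=1$. \eop

\subsection{The group}

For a row $r$, let $U_r=U_r(\Delta)$ be the subgroup of $K$ which fixes every $r$-tangent belonging to $\Delta$.

\begin{proposition}
\label{SL}
The number $s$ is a prime power, and $K\cong\SL_2(s)$ acts sharply transitively on $\Delta$. It acts on $R$ as on $\PG(1,s)$, and the $U_r$ are its maximal unipotent subgroups. The orbits of $U_r$ on $\Delta$ are the sets $M^\circ$, with $M$ an $r$-tangent belonging to $\Delta$.
\end{proposition}

{\em Proof}.\quad
The group $U_r$ acts semiregularly on each of the sets $M^\circ$, so $|U_r|\leq s$. It contains the restrictions of the shifts $\sigma(r;r',r'')$, so it is transitive on $R\setminus\{r\}$. Hence $|U_r|=s$, and $U_r$ is transitive on each $M^\circ$. As $\Delta$ is connected, the $U_r$ generate a transitive group. By Lemma \ref{bar}, this group is $K$, and it is sharply transitive.

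Conditions (a) and (b) of Lemma \ref{group} now hold for the action of $K$ on $R$. For (c), let $r_1,r_2,r_3$ be distinct rows, and suppose that $u_1u_2=u_3\ne1$ with $u_i\in U_{r_i}$. By (a) the groups $U_{r_i}$ meet pairwise trivially, so $u_1,u_2\ne1$. Take $x\in\Delta$. The points $x$, $u_2(x)$ and $u_3(x)=u_1(u_2(x))$ are distinct and pairwise collinear. The first two lie on an $r_2$-tangent, while the first and the third lie on an $r_3$-tangent. This is a triangle, a contradiction. Now apply Lemma \ref{group}. \eop

\subsection{Proof of Theorems \ref{general} and \ref{main}}

Let $\mS_\Delta$ be the subgeometry whose points are those of $\mG$ and $\Delta$, and whose lines are the rows, the columns and the tangents belonging to $\Delta$. We describe it by cosets, as is done for span-symmetric GQs in \cite[\S10.7]{PT}.

Fix $x_0\in\Delta$. Label the point $g(x_0)$ by $g\in K$, and label the column $c$ by the row $\pi_{x_0}(c)$. The points of $\mG$ are then labeled by $R\times R$. By Proposition \ref{SL} and (\ref{equi}), the tangents belonging to $\Delta$ are the sets
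\[
U_rg\ \cup\ \{(r,\overline{g}^{\,-1}(r))\},\qquad r\in R,\ g\in K .
\]
This description involves only the action of $\SL_2(s)$ on $\PG(1,s)$. So, up to isomorphism, $\mS_\Delta$ depends only on $s$. It has $(s+1)^2+s^3-s=(s+1)(s^2+1)$ points, and $2(s+1)+(s+1)(s^2-1)=(s+1)(s^2+1)$ lines.

Since $s$ is a prime power, we may carry out the same construction in $\mQ(4,s)$, all of whose lines are regular. There the counts show that $\mS_\Delta$ is the whole quadrangle. Consequently $\mS_\Delta\cong\mQ(4,s)$, for every $\mS$ and every $\Delta$.

If $\mS_\Delta=\mS$, we are in case (i) of Theorem \ref{general}. Otherwise $t=s^2$ by section \ref{sub}. Then $|\Omega|=(s+1)s(t-1)=(s+1)(s^3-s)$, so there are $s+1$ components, and we are in case (ii). This proves Theorem \ref{general}.

All points of $\mW(s)$ are regular. Conversely, if a GQ of order $s$ has a hyperbolic line of regular points, then its dual is $\mQ(4,s)$ by Theorem \ref{general}. This proves Theorem \ref{main}. \eop

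\section{Few regular lines in order $s$}
\label{orders}

In this section $t=s$, and we no longer assume that all rows are regular.

\begin{observation}
\label{conn}
Every line is a row, a column or a tangent, and the collinearity graph on $\Omega$ is connected.
\end{observation}

{\em Proof}.\quad
There are $(s+1)^2(s-1)$ tangents. Together with the rows and columns, they account for all $(s+1)(s^2+1)$ lines.

Let $x,y\in\Omega$. After replacing $x$ by a neighbor if necessary, we may assume by Observation \ref{proj} that $\pi_x(c)\ne\pi_y(c)$ for some column $c$. Then $y$ is not collinear with the foot of the $c$-tangent $N$ through $x$. So it is collinear with a point of $N^\circ$. \eop

\begin{proposition}
\label{sym}
The shift $\sigma(r;r',r'')$ extends to a symmetry of $\mS$ about $r$ which maps $r'$ to $r''$.
\end{proposition}

{\em Proof}.\quad
By Proposition \ref{shift} and Observation \ref{conn}, the shift $\sigma$ is an automorphism of the collinearity graph on $\Omega$.

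Let $N$ and $N'$ be distinct $c$-tangents. If they have the same foot, then no point of $N^\circ$ is collinear with a point of $N'^\circ$, as there are no triangles. If their feet differ, then a point of $N^\circ$ is not collinear with the foot of $N'$, so it is collinear with a point of $N'^\circ$. Hence $N$ and $N'$ have the same foot if and only if $\sigma(N)$ and $\sigma(N')$ do.

Every point of $\mG$ is a foot. We can therefore extend $\sigma$ to $\mG$ by mapping the foot of $N$ to the foot of $\sigma(N)$. The extension is a permutation of the points of $\mS$ which fixes every column and permutes the tangents.

Consider two points of $\mG$ in different columns. If they lie on a common row, they have no common neighbor in $\Omega$. If not, they have $s+1\geq3$ common neighbors, of which only two are in $\mG$. It follows that $\sigma$ permutes the rows, so it is an automorphism of $\mS$. It fixes all columns and all $r$-tangents, so it is a symmetry about $r$. It maps $r'$-tangents to $r''$-tangents, and hence $r'$ to $r''$. \eop

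\subsection{Proof of Theorem \ref{few}}

We prove the dual statement. Let $R_0$ be the set of all regular rows, with $|R_0|=q+1\geq3$. For $r\in R_0$, let $U_r$ now denote the group of all symmetries of $\mS$ about $r$. Let $K$ be the group generated by these $q+1$ groups. It fixes every column, so it acts on $R$, and it stabilizes $R_0$.

An element of $U_r$ which fixes a row $j\ne r$ fixes the points of $j$, and is therefore trivial. So $U_r$ is semiregular on the $s$ rows different from $r$. By Proposition \ref{sym}, it is transitive on $R_0\setminus\{r\}$. Hence $|U_r|=q$, and $q$ divides $s$.

Conditions (a) and (b) of Lemma \ref{group} hold for the action of $K$ on $R_0$. A nontrivial element of $U_r$ moves each $x\in\Omega$ to another point of the $r$-tangent through $x$. So (c) follows from the absence of triangles, exactly as in Proposition \ref{SL}. Thus $q$ is a prime power and $K\cong\SL_2(q)$.

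Let $T$ be the stabilizer in $K$ of two distinct rows $r,r'\in R_0$. It has order $q-1$ and fixes all points of $r$ and $r'$. So for a column $c$, it permutes the $s-1$ tangents with foot $(r,c)$.

Suppose that $h\in T$ fixes such a tangent $M$, and choose a column $c'\ne c$. Then $h$ fixes the point $x\in M^\circ$ which is collinear with $(r',c')$. As $h$ fixes all columns, it fixes $\mO_x$ pointwise. So it fixes all rows, and hence all points of $\mG$. Whenever $h$ fixes a point of $\Omega$, it then fixes the tangents through that point, and by Observation \ref{proj} it fixes them pointwise. By Observation \ref{conn}, $h=1$. So $T$ is semiregular on these $s-1$ tangents, and $q-1$ divides $s-1$.

Write $s=qm$. Then $m\equiv1\pmod{q-1}$, so $m=1$ or $m\geq q$. If $q>\sqrt{s}$, or if $s$ is a prime, it follows that $q=s$. All rows are then regular, and Theorem \ref{general} gives $\mS\cong\mQ(4,s)$. \eop

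\medskip
We also obtain a version of Benson's theorem which involves only the number of regular points.

\begin{corollary}
A GQ of order $s$ with more than $s^{5/2}+s^2+s+1$ regular points is isomorphic to $\mW(s)$. If $s$ is a prime, more than $2s^2+s+1$ regular points suffice.
\end{corollary}

{\em Proof}.\quad
Let $x$ be a regular point of a GQ of order $s$ which is not isomorphic to $\mW(s)$. There are $s^2+s+1$ points equal to or collinear with $x$. The other points are partitioned by the $s^2$ hyperbolic lines through $x$. By Theorem \ref{few}, each of these contains at most $\sqrt{s}$ regular points besides $x$, and at most one if $s$ is a prime. \eop

\section{Symmetries in order $(s,s^2)$?}

We return to the setting of section \ref{decomp}, in case (ii) of Theorem \ref{general}. For a row $r$, each of the $s+1$ components $\Delta$ has its own group $U_r(\Delta)$. It turns out that only the actions of these groups on the rows can prevent them from combining into symmetries of $\mS$. The proof uses the summation argument familiar from complete mappings of abelian groups.

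\begin{proposition}
\label{glue}
The row $r$ is an axis of symmetry of $\mS$ if and only if the $s+1$ groups $U_r(\Delta)$ induce the same permutation group on $R$.
\end{proposition}

{\em Proof}.\quad
A symmetry about $r$ restricts to an element of every $U_r(\Delta)$, and distinct symmetries act differently on $R$. So the condition is necessary.

Conversely, let $U$ be the common group induced on $R$. It is abelian and sharply transitive on $R\setminus\{r\}$, and we write it additively. For $u\in U$, define a permutation $g_u$ of the points of $\mS$ as follows. On $\mG$ it is given by $(j,c)\mapsto(u(j),c)$, and on each $\Delta$ it is the element of $U_r(\Delta)$ which induces $u$. By (\ref{equi}), $g_u$ permutes the lines which meet $\mG$, and it fixes those which meet $r$.

Let $N$ be a line disjoint from $\mG$, and let $x\in N$. The lines of $\{r,N\}^\perp$ are the $r$-tangents through the points of $N$. Let $N'$ be the line of $\{r,N\}^{\perp\perp}$ through $g_u(x)$. For each $y\in N$, it meets the $r$-tangent through $y$ in a point $g_{u_y}(y)$, with $u_y\in U$, and we have $u_x=u$.

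Projecting $N$ and $N'$ onto a column $c$ shows that $y\mapsto\pi_y(c)$ and $y\mapsto u_y(\pi_y(c))$ are bijections from $N$ to $R$. Both take the value $r$ at the same point $y_c$. Identify $R\setminus\{r\}$ with $U$, and sum the values of each bijection over $N\setminus\{y_c\}$. The two sums are equal, so
\[
\sum_{y\in N\setminus\{y_c\}}u_y=0,\qquad\text{that is,}\qquad u_{y_c}=\sum_{y\in N}u_y .
\]
Every point of $N$ is $y_c$ for some column $c$. So $u_y$ does not depend on $y$, and $g_u(N)=N'$. Hence the $s$ maps $g_u$ are symmetries about $r$. \eop

\begin{remark}
{\rm We have not decided whether the condition of Proposition \ref{glue} always holds. Nor do we know whether two noncollinear regular points suffice in Theorem \ref{main}; the construction of a nontrivial shift needs three.}
\end{remark}

\end{document}
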